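# Multi-resolvent universality for Wigner matrices up to the optimal length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a local law for Wigner matrices that assumes no algebraic structure of the observable. Every bounded polynomial of degree $k$ in functions of the matrix with spectral resolution $\eta$ is close to a deterministic, universal value. The mean square error is $k^3/(N\eta)$, up to a factor $N^\epsilon$. This covers chains of growing length with operator valued coefficients, arbitrarily driven dynamics, and quantum algorithms. The cube is optimal: universality fails at degree $N^{1/3}$.

## 1. Introduction

An $N\times N$ Wigner matrix $W$ is expected to respond to any reasonable test as $V\Gamma V^*$ does, where $V$ is a Haar distributed rotation and $\Gamma$ is the diagonal matrix of the quantiles of the semicircle law. Local laws make this expectation precise. For one resolvent $(W-z)^{-1}$ they hold as soon as $\eta=|\Im z|\gg 1/N$ [21]. Quantum dynamics calls for more complicated tests, namely the chains

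$$B_0f_1(W)B_1\cdots f_k(W)B_k, \tag{1.1}$$

where the $B_j$ are deterministic and the $f_j$ are resolvents or propagators $e^{\mathrm itx}$.

Cipolloni, Erdős and Schröder used such chains to prove eigenstate thermalisation [14] and identified their deterministic approximation [15]. In [16] they obtained the optimal error for resolvent chains, including a gain of $\sqrt\eta$ for each traceless $B_j$. Later work has refined the norms of the $B_j$ [12, 17], allowed deformations and singularities of the density [13, 20], and resolved the fluctuations [22]. Functions of polynomials in several Wigner matrices are treated in [26].

In these results the length $k$ is fixed and the $B_j$ act on $\mathbb C^N$ alone. Both restrictions exclude natural problems. A periodically kicked system produces a chain whose length is the number of kicks. A system coupled to an environment, or to a device that stores measurement results, produces coefficients acting on $\mathbb C^N\otimes\mathcal K$ with $\mathcal K$ arbitrarily large. This raises a basic question: *how complicated may a test be before it can tell $W$ from $V\Gamma V^*$?*

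We answer it for tests of any algebraic form. Let $F(W)$ be a polynomial of degree $k$ in the entries of matrices $f_j(W)$, where the $f_j$ vary on the scale $\eta$. Suppose only that this polynomial is bounded by one whenever its arguments are contractions. Our main result, Theorem 2.3, states that

$$\mathbf E\big|F(W)-\mathbf E F(V\Gamma V^*)\big|^2\le N^\epsilon\,\frac{k^3}{N\eta}. \tag{1.2}$$

For bounded degree, (1.2) is effective down to the scale $\eta\gg1/N$. For $\eta\sim1$ it is effective up to degree $N^{1/3}$, and Theorem 2.5 shows that no universal law holds beyond that degree.

### 1.1. The role of the length

The exponent in (1.2) can be remembered as follows.

> **Cube rule.** An observable of degree $k$ feels the distribution of the matrix entries only through the parameter $k^3/N$.

The mechanism is visible in a single column. Draw $s$ indices $b$ with probabilities proportional to $|w_{b1}|^2$, which costs degree $2s$. The sample is size biased, so its total weight is about $s\,m_4/N$, where $m_4$ is the fourth moment of the normalised entries. A Chebyshev polynomial of degree $s$ resolves numbers of size $s^{-2}$. It therefore reads off $m_4$ once $s^3\sim N$. This is the idea behind quantum collision finding [6] and quantum uniformity testing [7, 8]. The content of (1.2) is that no observable does substantially better.

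Lindeberg's method and its matrix versions [5, 9, 27] compare two ensembles by a Taylor expansion of fixed order. In the present setting the third order term is naturally bounded by $k^3N^{-1/2}$, which stops at degree $N^{1/6}$. A Lindeberg argument for the moment channels of sums of i.i.d. random Hamiltonians appears in [10], and asymptotic freeness with matrix coefficients is studied in [19]. We are not aware of an earlier result that identifies the threshold in $k$, or that treats growing $k$ on mesoscopic scales.

### 1.2. Strategy of the proof

We use no Dyson equation for the chain and no hierarchy of longer chains. The proof has three steps.

*Sparsification.* Keep each entry with probability $x^{-2}$ and multiply it by $x$. The expectation of a polynomial of degree $k$ becomes a polynomial in $x$. Its value at the unphysical point $x=0$ depends only on second moments. The sparsified matrix stays bounded, in the strong sense we need, until about $k$ entries per row are left, that is, for $|x|\lesssim\sqrt{N/k}$. Bernstein's inequality then bounds the second derivative at zero by $k^3/N$.

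This step belongs to the polynomial method. It is closest in spirit to Zhandry's small range distributions [29], where a cube arises for a similar reason. In random matrix theory the method has been used with $1/N$ as the variable [10, 11]. Here the dimension is fixed and the sparsity varies.

*Thin strips.* A function of resolution $\eta$ has degree $1/\eta$ in $W$, so the first step alone would give $k^3/(N\eta^3)$. We instead replace about $N\eta$ rows at a time. Such a strip is a smooth perturbation in the sense of Kato [23], and $f(W)$ depends on it as if it had bounded degree. There are about $1/\eta$ strips. This gives (1.2) for the difference between two ensembles with three matching moments.

*Third moments.* Any third moments can be matched by a Gaussian matrix plus a small Wigner matrix $X$. Given $X$ and the eigenvalues, the eigenvectors follow a slightly tilted Haar measure. We sample this measure by a Langevin diffusion that depends analytically on $X$, whatever the value of $\eta$. The first step then applies to $X$.

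### Notation and conventions

The operator norm is $\|\cdot\|$, and a contraction is a matrix of norm at most one. For $S\subset[N]=\{1,\dots,N\}$, $\Pi_S$ is the coordinate projection. An event has *very high probability* if its complement has probability at most $N^{-D}$ for every $D$ and all large $N$. We write $X\prec Y$ if, for every $\xi>0$, $X\le N^\xi Y$ with very high probability. Constants in $\lesssim$ and $O(\cdot)$ may depend on $\epsilon$ and on the constants $C_q$ below. They never depend on $N$, $k$, $\eta$, the auxiliary dimension, or the observable.

## 2. Main results

**Definition 2.1.** A *Wigner matrix* $W=(w_{ab})$ is real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$), with independent centred entries on and below the diagonal. The off-diagonal entries are identically distributed with $\mathbf E|w_{ab}|^2=1/N$, and $\mathbf Ew_{ab}^2=0$ if $\beta=2$. The diagonal entries are identically distributed with variance $2/(\beta N)$. Finally, $\mathbf E|\sqrt Nw_{ab}|^q\le C_q$ for all $q$.

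Moments of complex entries always mean joint moments of their real and imaginary parts. We write $W^G$ for a GOE or GUE matrix.

Let $\rho_{\rm sc}$ be the semicircle density and $m_{\rm sc}$ its Stieltjes transform. Define the quantiles by $\int_{-2}^{\gamma_i}\rho_{\rm sc}=i/N$, and put $\Gamma=\operatorname{diag}(\gamma_1,\dots,\gamma_N)$. Our only input on Wigner matrices is the usual local law together with rigidity [21, Theorems 2.3 and 7.6]. Suppose that $H=H^*$ has independent centred entries with uniformly bounded normalised moments, and that their variances are of order $1/N$ and sum to one in each row. Then

$$\max_{a,b}\big|(H-z)^{-1}_{ab}-\delta_{ab}m_{\rm sc}(z)\big|\prec\frac1{\sqrt{N\Im z}},\qquad |\lambda_i-\gamma_i|\prec\frac{N^{-2/3}}{\min(i,N+1-i)^{1/3}}, \tag{2.1}$$

for $|\Re z|\le10$ and $N^{-1+\xi}\le\Im z\le10$. Here $\lambda_i$ are the ordered eigenvalues. After multiplication by a scalar close to one, this applies to all the Wigner matrices, hybrids and minors below.

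**Definition 2.2 (Observables).** Let $0<\eta\le1$ and $\mathbf D_\eta=\{|\Re z|\le4,\ |\Im z|\le\eta\}$. A function $f$ with values in $\mathbb C^{d\times d}$ has *resolution* $\eta$ if it is holomorphic near $\mathbf D_\eta$, with $\|f\|\le3$ on $\mathbf D_\eta$ and $\|f\|\le1$ on $[-4,4]$. For $H=\sum_i\lambda_i\mathbf u_i\mathbf u_i^*$ with $\|H\|\le4$, put $f(H)=\sum_i\mathbf u_i\mathbf u_i^*\otimes f(\lambda_i)$.

The class $\mathcal F(k,\eta)$ consists of all measurable functions $F$ on Hermitian matrices such that $|F|\le1$ and

$$F(H)=\Phi(f(H))\qquad\text{for }\|H\|\le4.$$

Here $d$ is arbitrary and $f$ has resolution $\eta$. The function $\Phi(A)$ is any polynomial of degree at most $k$ in the entries of $A\in\mathbb C^{Nd\times Nd}$ and their conjugates such that $|\Phi(A)|\le1$ for all contractions $A$.

Examples of functions of resolution $\eta$ are $e^{\mathrm itx}$ with $|t|\le1/\eta$, the normalised resolvents $\Im z/(x-z)$ with $|\Im z|\ge2\eta$, and direct sums of these. Thus $\mathcal F(k,\eta)$ contains

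$$\big\langle\phi,\,B_0(f_1(H)\otimes I)B_1\cdots(f_k(H)\otimes I)B_k\,\psi\big\rangle \tag{2.2}$$

for all unit vectors $\phi,\psi$ and contractions $B_j$ on $\mathbb C^N\otimes\mathcal K$, with $\dim\mathcal K$ arbitrary. It also contains the normalised traces of such chains.

Let $\mathbb G=SO(N)$ if $\beta=1$ and $\mathbb G=SU(N)$ if $\beta=2$. The deterministic approximation of $F$ is

$$M_F:=\int_{\mathbb G}F(V\Gamma V^*)\,\mathrm dV,$$

where $\mathrm dV$ is the Haar measure.

**Theorem 2.3 (Local law for arbitrary observables).** *Let $W$ be a Wigner matrix and $\epsilon>0$. For $N\ge N_0(\epsilon,(C_q))$, all $k\ge1$, all $0<\eta\le1$ and all $F\in\mathcal F(k,\eta)$,*

$$\mathbf E|F(W)-M_F|^2\le N^\epsilon\frac{k^3}{N\eta}. \tag{2.3}$$

*If the third moments of the entries vanish, then also*

$$|\mathbf EF(W)-M_F|\le N^\epsilon\frac{k^3}{N\eta}. \tag{2.4}$$

**Remark 2.4.**

(a) The theorem needs no smoothness or symmetry of the entry distribution, and it includes the spectral edges.

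(b) It complements [16] and does not contain it. For a fixed number of resolvents at fixed energies, [16] holds with very high probability and detects further smallness, such as the $\sqrt\eta$ gain. Our estimate is in mean square and is designed for quantities of natural size one, such as products of unitaries.

(c) The next theorem shows that both bounds are optimal at $\eta=1$, up to $N^\epsilon$. For $\eta\ll1$ and growing $k$ we do not know whether $k^3\sim N\eta$ is the true threshold.

**Theorem 2.5 (Optimality of the cube).** *For each $s\ge1$ there are $F_s,F_s'\in\mathcal F(4s+1,1)$, independent of the entry distribution, with the following properties. Put $\chi=\sqrt Nw_{21}$, $m_3=\mathbf E|\chi|^2\Re\chi$ and $m_4=\mathbf E|\chi|^4$.*

*(i) If $s\le N^{1/3-\epsilon}$, then with very high probability*

$$F_s(W)=1-\Big(\frac{2m_4}{625}+o(1)\Big)\frac{s^3}N,\qquad F_s'(W)=\Big(\frac{m_3}{125}+o(1)\Big)(2s+1)\sqrt{\frac sN}.$$

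*(ii) If $s^3/N\to\lambda\in(0,\infty)$, then $F_s(W)-\cos\big(\tfrac2{25}\sqrt{m_4\lambda}\big)\to0$ in probability.*

Comparing $W$ with $W^G$ in (i) shows that the powers of $k$ and $N$ in (2.3) and (2.4) cannot be improved. By (ii), an observable of degree $O(N^{1/3})$ has different limits for two ensembles with different fourth moments. The observable $F_s$ can be written as a chain (2.2) of length $O(s)$; see Appendix B.

For chains without an auxiliary space, $M_F$ is the prediction of free probability. Let $\mathsf s$ be a semicircular element free from $\mathbb C^{N\times N}$, and let $\mathcal E$ be the trace preserving conditional expectation onto $\mathbb C^{N\times N}$. Then

$$M=\mathcal E\big[B_0f_1(\mathsf s)B_1\cdots f_k(\mathsf s)B_k\big]$$

is the sum over non-crossing partitions that appears as the main term in [15, 16].

**Corollary 2.6 (Thermalisation for long words).** *Let $\beta=2$, let $f_1,\dots,f_k$ be scalar functions of resolution $\eta$, and let $B_0,\dots,B_k$ be $N\times N$ contractions. For unit vectors $\mathbf x,\mathbf y$ and large $N$,*

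$$\mathbf E\big|\big\langle\mathbf x,\big(B_0f_1(W)B_1\cdots f_k(W)B_k-M\big)\mathbf y\big\rangle\big|^2\le N^\epsilon\frac{k^3}{N\eta}.$$

In particular, free probability describes every word of $k$ propagators with times at most $T\ge1$, provided $k^3T\le N^{1-2\epsilon}$.

**Corollary 2.7 (Driven dynamics and quantum algorithms).** *Let $T\ge1$ and let $N$ be large.*

*(i) Let $S(u)$ and $D(u)$ be piecewise continuous Hermitian operators on $\mathcal K$ and on $\mathbb C^N\otimes\mathcal K$ respectively, with $\|S(u)\|\le1$ and no bound on $D$. Let $\mathrm i\dot U=(H\otimes S(u)+D(u))U$ with $U(0)=I$, and put $F(H)=\langle\phi,U(T)\psi\rangle$ for unit vectors $\phi,\psi$. Then*

$$\mathbf E|F(W)-M_F|^2\le N^\epsilon T^3/N.$$

*(ii) Let $F(H)$ be the acceptance probability of a quantum algorithm with arbitrary finite memory that makes $q$ calls to $\sum_te^{\mathrm itH}\otimes\mathbf e_t\mathbf e_t^*$, where $t$ runs over a finite subset of $[-T,T]$. Then*

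$$\mathbf E|F(W)-M_F|^2\le N^\epsilon q^3T/N.$$

## 3. Proof of the local law

Fix a small $\epsilon>0$ and put $\tau=\epsilon/200$. Since $|F|\le1$, Theorem 2.3 is trivial unless

$$k^3\lesssim N^{1-100\tau}\eta,$$

and we assume this in Sections 3–5. Set

$$K=\lceil N^\tau k\rceil,\qquad\delta=N^{-10\tau},\qquad L=\sqrt{\delta N/K}. \tag{3.1}$$

For large $N$ we then have

$$N\eta\gtrsim N^{100\tau},\qquad K\le\delta N\eta,\qquad N^\tau K\le\sqrt{N\eta},\qquad L\ge N^{40\tau}K. \tag{3.2}$$

Moreover $e^{-K}$ is smaller than any power of $N$, and $C^k\le e^K$ for any constant $C$.

The theorem follows from two propositions, which are proved in Sections 4 and 5.

**Proposition 3.1 (Three moment comparison).** *Let $W,W'$ be Wigner matrices in the same symmetry class whose entries have the same moments up to order three. For $F\in\mathcal F(k,\eta)$,*

$$|\mathbf EF(W)-\mathbf EF(W')|\le N^{60\tau}\frac{k^3}{N\eta}.$$

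**Proposition 3.2 (Small non-Gaussian component).** *There is $t=t(\tau)\in(0,1/2)$ with the following property. Let $W'=\sqrt{1-t}\,W^G+\sqrt t\,\widehat W$, where $\widehat W$ is an independent Wigner matrix, and let $F\in\mathcal F(k,\eta)$. If $F\ge0$, then*

$$\mathbf EF(W')\le e\,M_F+N^{60\tau}\frac{k^3}{N\eta}.$$

*If $\widehat W$ is Gaussian, then $|\mathbf EF(W')-M_F|\le N^{60\tau}k^3/(N\eta)$ without any sign condition.*

We also need an elementary fact about moments, proved in Appendix A.

**Lemma 3.3.** *(i) Any prescribed bounded third moments of the normalised entries are realised by some Wigner matrix.*

*(ii) Every Wigner matrix coincides, with very high probability, with a Wigner matrix that has the same moments up to order three and whose entries are bounded by $N^{\tau-1/2}$.*

Equip $\mathbb G$ with the Riemannian metric $\Re\operatorname{Tr}A^*A'$. Its diameter is at most $2\pi\sqrt N$, and its Ricci curvature is at least $(N-2)/4$ [1, Appendix F]. We use the Bakry–Émery theorem [2] in the following form. If $\operatorname{Ric}-\operatorname{Hess}\mathcal H\ge\varkappa>0$, then the semigroup of $\Delta+\nabla\mathcal H\cdot\nabla$ contracts Lipschitz constants by $e^{-\varkappa s}$ in time $s$. Its invariant measure satisfies the Poincaré inequality with constant $1/\varkappa$.

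Let $\Lambda=\Lambda^*$ with $\|\Lambda\|\le4$. Along a geodesic $e^{uA}V$, the function $F(V\Lambda V^*)$ is an exponential sum in $u$, bounded by one, with frequencies at most $2k\|A\|$. By Bernstein's inequality for such sums,

$$V\mapsto F(V\Lambda V^*)\quad\text{is $2k$-Lipschitz on }\mathbb G. \tag{3.3}$$

*Proof of Theorem 2.3.* If the third moments vanish, Proposition 3.1 compares $W$ with $W^G$, and Proposition 3.2 gives (2.4).

In general, choose $\widehat W$ with third moments $t^{-3/2}$ times those of $W$. Then $W'$ and $W$ match to third order. The observable $\widetilde F=\frac14|F-M_F|^2$ is non-negative and belongs to $\mathcal F(2k,\eta)$. By (3.3) and the Poincaré inequality, $M_{\widetilde F}\lesssim k^2/N$. Applying both propositions to $\widetilde F$ gives (2.3). $\square$

### 3.1. Polynomial inequalities and the extrapolation lemma

Let $p$ be a complex polynomial of degree at most $n$ with $|p|\le1$ on $[-1,1]$. We use the classical bounds [3]

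$$|p(z)|\le(1+2|z|)^n,\qquad\max_{[-1,1]}|p'|\le n^2,\qquad\max_{[-1/2,1/2]}\big(n^{-1}|p'|+n^{-2}|p''|\big)\lesssim1. \tag{3.4}$$

They have three consequences, also proved in Appendix A. The second is the argument of Nisan and Szegedy [24].

**Lemma 3.4.** *(i) Let $\Phi$ be as in Definition 2.2, and write $\Phi(A)=\widetilde\Phi(A,A^*)$ with $\widetilde\Phi$ a holomorphic polynomial. Then $|\widetilde\Phi(A,A')|\le(1+4R)^{2k}$ whenever $\|A\|,\|A'\|\le R$.*

*(ii) If $q$ is a polynomial of degree at most $n$ with $|q|\le1$ on $\{0,1\}^J$, then $\big|\sum_{j\in J}(q(\mathbf e_j)-q(0))\big|\le2n^2$.*

*(iii) Let $u$ be holomorphic on $|y|<r$ with $|u|\le e^n$, where $n\ge1$, and suppose $|u|\le1$ for real $y$. Then $|u'(0)|\lesssim n/r$.*

The next lemma is the core of the proof. Let $Z_e$ be finitely many independent, centred, bounded random vectors in a finite dimensional real normed space $\mathcal X$. For real $x$ with $|x|\ge1$ define the *sparsified sum*

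$$Y^{(x)}=\sum_ex\,\theta_eZ_e,$$

where the $\theta_e$ are independent Bernoulli variables with mean $x^{-2}$. In particular $Y^{(1)}=\sum_eZ_e$.

**Lemma 3.5 (Extrapolation).** *Let $\Psi:\mathcal X\to\mathbb C$ be measurable, smooth near $0$, and bounded by one. Assume the following.*

*(a) For $\|Y\|\le1$, the function $\zeta\mapsto\Psi(\zeta Y)$ extends from $(-1,1)$ to a holomorphic function on the unit disc, bounded by $e^K$.*

*(b) $\mathbf E\|Y^{(x)}\|^K\le e^{-3K}$ for $1\le x\le L$.*

*If $L/K$ exceeds a sufficiently large absolute constant, then*

$$\mathbf E\Psi(Y^{(x)})=a_0+a_1x+O\Big(\frac{K^2x^2}{L^2}+e^{-K}\Big),\qquad1\le|x|\le L/2. \tag{3.5}$$

*For given $\Psi$, the number $a_0$ depends only on the second moments of the $Z_e$. The number $a_1$ depends only on their second and third moments, and it vanishes if the third moments do.*

*Proof.* By (a) and Cauchy's estimate, the homogeneous Taylor terms of $\Psi$ at $0$ satisfy $|\Psi_j(Y)|\le e^K\|Y\|^j$. Put $\Psi_{<K}=\sum_{j<K}\Psi_j$. We claim that

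$$|\Psi(Y)-\Psi_{<K}(Y)|\le3(2e\|Y\|)^K\qquad\text{for all }Y\in\mathcal X.$$

For $\|Y\|\le1/2$ this follows by summing the tail of the series. For $\|Y\|>1/2$ it follows from $|\Psi|\le1$ and $\|Y\|^j\le2^{-j}(2\|Y\|)^K$ for $j<K$. By (b), the function $P(x)=\mathbf E\Psi_{<K}(Y^{(x)})$ therefore differs from $\mathbf E\Psi(Y^{(x)})$ by at most $3e^{-K}$ for $1\le|x|\le L$.

Expand $\Psi_{<K}(Y^{(x)})$ into terms that are homogeneous of degree $r_e$ in $Z_e$. A term with some $r_e=1$ has mean zero. Every other term has mean

$$\prod_{e:\,r_e\ge2}x^{r_e-2}$$

times its mean at $x=1$. Hence $P$ is a single polynomial of degree less than $K$, valid for both signs of $x$. Its constant coefficient $a_0$ collects the terms with all $r_e\in\{0,2\}$. Its linear coefficient $a_1$ collects those with one $r_e=3$ and all others in $\{0,2\}$. This proves the assertions about $a_0$ and $a_1$.

We know that $|P|\le4$ for $1\le|x|\le L$. Let $\mathfrak M=\max_{[-L,L]}|P|$. By (3.4), $|P'|\le CK\mathfrak M/L$ on $[-1,1]$. Thus $\mathfrak M\le4+2CK\mathfrak M/L$, which gives $\mathfrak M\le8$. A second use of (3.4) yields $|P''|\lesssim K^2/L^2$ on $[-L/2,L/2]$, and (3.5) follows. $\square$

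## 4. Proof of the three moment comparison, Proposition 3.1

By Lemma 3.3(ii), we may assume that all entries of $W$ and $W'$ are bounded by $N^{\tau-1/2}$.

Divide $[N]$ into consecutive intervals $\mathcal I$ of length $n=\lceil\delta N\eta\rceil$, the last one possibly shorter. For each $\mathcal I$, divide the indices following it in the same way into intervals $\mathcal J$ of length $\lceil\delta N\rceil$. A *piece* is either a rectangle $\mathcal J\times\mathcal I$ or the lower triangle of $\mathcal I\times\mathcal I$, including its diagonal. The pieces partition the lower triangle of the matrix, and there are $O(\delta^{-2}\eta^{-1})$ of them.

We pass from $W$ to $W'$ one piece at a time. At each step the two hybrid matrices have the form $H+Y+Y^*$. The common *background* $H$ vanishes on the piece and is independent of $Y$. The matrix $Y$ contains the entries of the piece, taken from $W$ or from $W'$, with the diagonal entries halved. We regard $Y$ as the sum of its independent entries, in the real vector space $\mathcal X$ of matrices supported on the piece. Entries are real if $\beta=1$, and diagonal entries are always real.

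We use two concentration inequalities. The first is the matrix Bernstein inequality [28, Theorem 6.1.1]. Let $Z_e$ be independent centred matrices with at most $N$ rows and columns. Suppose that $\|Z_e\|\le\varrho$, and that $\sum\mathbf EZ_eZ_e^*$ and $\sum\mathbf EZ_e^*Z_e$ have norm at most $\sigma^2$. Then

$$\mathbf E\Big\|\sum_eZ_e\Big\|\lesssim(\sigma+\varrho)\log N,\qquad\Big\|\sum_eZ_e\Big\|\prec\sigma+\varrho. \tag{4.1}$$

The second is [4, Theorem 2]. Let $\mathcal Z$ be a function of independent variables, and let $\mathcal Z_e$ be obtained by resampling the $e$-th one. For $q\ge2$,

$$\|(\mathcal Z-\mathbf E\mathcal Z)_+\|_{L^q}^2\le3q\|\mathcal V\|_{L^{q/2}},\qquad\mathcal V=\sum_e\mathbf E'(\mathcal Z-\mathcal Z_e)_+^2, \tag{4.2}$$

where $\mathbf E'$ averages over the resampled variable.

### 4.1. The size of a sparsified piece

**Lemma 4.1.** *Let $Q\ge0$ be deterministic, with*

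$$\|Q\|\le\frac1\eta,\qquad\|\Pi_SQ\Pi_S\|\lesssim1+\frac{|S|}K\quad\text{for all }S\subset[N]. \tag{4.3}$$

*For $1\le x\le L$, the variable $\mathcal Z=\|Q^{1/2}Y^{(x)}\|$ satisfies $\|\mathcal Z\|_{L^K}\lesssim N^\tau\sqrt\delta\log N$.*

*Proof.* The entries $y_{ba}$ of $Y^{(x)}$ have variance at most $1/N$. They are bounded by $\varrho=xN^{\tau-1/2}$, and $K\varrho^2\le N^{2\tau}\delta$.

Apply (4.1) to the summands $y_{ba}Q^{1/2}\mathbf e_b\mathbf e_a^*$. They have norm $O(\varrho)$, because $Q_{bb}\lesssim1$. The two variances are bounded by $n\|Q\|/N\lesssim\delta$ and by $N^{-1}\sum_bQ_{bb}\lesssim\delta$, where $b$ runs over the rows of the piece. Hence $\mathbf E\mathcal Z\lesssim N^\tau\sqrt\delta\log N$.

Choose unit vectors with $\mathcal Z=\langle\mathbf u,Q^{1/2}Y^{(x)}\mathbf v\rangle$, and put $\mathbf g=Q^{1/2}\mathbf u$. Resampling $y_{ba}$ decreases $\mathcal Z$ by at most $|g_b||v_a||y_{ba}-y'_{ba}|$. Let $S_a$ be the set of positions retained in column $a$. Since $\sum_{b\in S}|g_b|^2\le\|\Pi_SQ\Pi_S\|$, we obtain

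$$\mathcal V\le\sum_{a,b}|g_b|^2|v_a|^2\Big(|y_{ba}|^2+\frac1N\Big)\lesssim\frac1{N\eta}+\varrho^2\Big(1+\frac{\max_a|S_a|}K\Big).$$

Each $|S_a|$ is binomial with mean $O(\delta N/x^2)$. As $N^{1/K}\le2$, it follows that $\|\max_a|S_a|\|_{L^K}\lesssim\delta N/x^2+K$. Therefore, by (3.2),

$$K\|\mathcal V\|_{L^{K/2}}\lesssim\frac K{N\eta}+K\varrho^2+N^{2\tau}\delta\lesssim N^{2\tau}\delta.$$

Now apply (4.2) with $q=K$. $\square$

### 4.2. The background

Let $H^{(\mathcal I)}$ be the minor of $H$ with the rows and columns in $\mathcal I$ removed. It contains no position of the current piece. Partition $[-3,3]$ into intervals $I_j$ with centres $E_j$ and lengths between $\eta/2$ and $\eta$. Define

$$Q_j=I_{\mathcal I}\oplus\eta^{-1}\mathbf 1_{I_j}(H^{(\mathcal I)}),\qquad\|R\|_*=\max_j\|Q_j^{1/2}R\|,$$

for any matrix $R$ with $N$ rows. If $\|H\|\le3$, then summing over $j$ shows that $\|R\|\lesssim\|R\|_*$. Note also that $\|\Pi_{\mathcal I}\|_*=1$.

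**Lemma 4.2.** *With very high probability, $\|H\|\le3$, every $Q_j$ satisfies (4.3), and*

$$\|R^*(H-z)^{-1}R\|\le N^\tau\|R\|_*^2 \tag{4.4}$$

*for all $R$ and all $z$ with $|\Re z|\le4$ and $|\Im z|=\eta$.*

*Proof.* A full hybrid has norm at most $5/2$ by (2.1), and $\|Y\|\prec\sqrt\delta$ by (4.1). This bounds $\|H\|$.

Let $\widehat G(z)=(H^{(\mathcal I)}-z)^{-1}$. The variances in each row of the minor sum to the same number $1+O(\delta)$, and $m_{\rm sc}$ is $\frac12$-Hölder. So (2.1) gives

$$\widehat G_{bb}(z)=m_{\rm sc}(z)+o(1),\qquad|\widehat G_{bb'}(z)|\le N^\tau(N\eta)^{-1/2}\le1/K\quad(b\ne b') \tag{4.5}$$

with very high probability. Here and below, estimates at fixed $z$ extend to all admissible $z$ by a grid of polynomially many points and Lipschitz continuity. The inequality

$$\mathbf 1_{I_j}(\lambda)\le2\eta\,\Im\frac1{\lambda-E_j-\mathrm i\eta} \tag{4.6}$$

and (4.5) imply (4.3).

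Extend $\widehat G$ by zero on $\mathcal I$. Decomposing the spectrum of the minor into the intervals $I_j$ gives

$$\|R^*\widehat G(z)R'\|\le\sum_j\frac{\eta\,\|R\|_*\|R'\|_*}{\operatorname{dist}(z,I_j)}\lesssim\log N\,\|R\|_*\|R'\|_*. \tag{4.7}$$

Put $H_0=\Pi_{\mathcal I}H\Pi_{\mathcal I}$ and $Y_0=(I-\Pi_{\mathcal I})H\Pi_{\mathcal I}$. The entries of $Y_0$ are independent of each other and of the minor. By (4.1) and (4.3), we have $\|Y_0\|_*\prec1$ and $\|H_0\|\prec\sqrt\delta$. The Schur complement formula reads

$$(H-z)^{-1}=\widehat G+(\Pi_{\mathcal I}-\widehat GY_0)\,\mathcal S^{-1}(\Pi_{\mathcal I}-Y_0^*\widehat G),\qquad\mathcal S=H_0-z-Y_0^*\widehat GY_0,$$

where $\mathcal S$ is inverted on $\mathbb C^{\mathcal I}$. In view of (4.7), the bound (4.4) follows once we show that $\|\mathcal S^{-1}\|\le2$. Since $-z-m_{\rm sc}=1/m_{\rm sc}$ and $|m_{\rm sc}|\le1$, it suffices to prove

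$$\|Y_0^*\widehat GY_0-m_{\rm sc}\Pi_{\mathcal I}\|=o(1). \tag{4.8}$$

Given the minor, each diagonal entry of $Y_0^*\widehat GY_0$ has mean $N^{-1}\sum_b\widehat G_{bb}$, where the sum omits $O(\delta N)$ indices. By (4.5), this mean is $m_{\rm sc}+o(1)$. The standard large deviation bound for quadratic forms (see [21]) and the Ward identity show that the deviation from the mean is $\prec N^{-1}\|\widehat G\|_{\rm HS}\prec(N\eta)^{-1/2}$.

The off-diagonal part of $Y_0^*\widehat GY_0$ is four times the average of $\Pi_SY_0^*\widehat GY_0\Pi_{\mathcal I\setminus S}$ over all subsets $S\subset\mathcal I$. Fix $S$ and condition on $\mathcal C=\widehat GY_0\Pi_{\mathcal I\setminus S}$, which is independent of $Y_0\Pi_S$. This matrix has rank at most $n$, and by (4.7),

$$\|\mathcal C\|^2\le\eta^{-1}\|Y_0^*\Im\widehat G\,Y_0\|\prec\eta^{-1}.$$

Apply (4.1) to $\Pi_SY_0^*\mathcal C$, viewed as a sum over the entries of $Y_0\Pi_S$. Both variances are at most $n\|\mathcal C\|^2/N$, and the summands have norm at most $N^{\tau-1/2}\|\mathcal C\|$. Hence

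$$\|\Pi_SY_0^*\mathcal C\|\prec\sqrt\delta+N^\tau(N\eta)^{-1/2},$$

uniformly in $S$. These variables are deterministically bounded by a power of $N$. Minkowski's inequality for high moments therefore gives the same bound for their average over $S$. This proves (4.8). $\square$

### 4.3. Analytic continuation in a piece

**Lemma 4.3.** *Let $H$ satisfy the conclusions of Lemma 4.2, and let $Y\in\mathcal X$ have $\|Y\|_*\le N^{-3\tau}$. Then $\zeta\mapsto F(H+\zeta(Y+Y^*))$ extends holomorphically to the unit disc, and the extension is bounded by $e^K$.*

*Proof.* Put $\alpha=N^{-3\tau}$, $R=(Y/\alpha,\ \Pi_{\mathcal I})$ and $\Sigma=\begin{pmatrix}0&I\\I&0\end{pmatrix}$. Then $Y+Y^*=\alpha R\Sigma R^*$ and $\|R\|_*\le2$. Write $G=G(z)=(H-z)^{-1}$.

On $\partial\mathbf D_\eta$ we have $\|R^*GR\|\le4N^\tau$. On the horizontal sides this is (4.4). On the vertical sides it follows from $\|G\|\le1$ and $\|R\|\lesssim1$. Therefore

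$$(H+\zeta(Y+Y^*)-z)^{-1}=G-GR\,\mathcal T\,R^*G,\qquad\mathcal T=\zeta\alpha\Sigma\,(I+\zeta\alpha R^*GR\Sigma)^{-1},$$

where $\mathcal T$ is holomorphic in $|\zeta|<1$ and $\|\mathcal T\|\le2\alpha$. Define

$$A(\zeta)=f(H)+\frac1{2\pi\mathrm i}\oint_{\partial\mathbf D_\eta}GR\,\mathcal T\,R^*G\otimes f(z)\,\mathrm dz.$$

For real $\zeta$ the perturbed matrix has norm less than $4$, so $A(\zeta)=f(H+\zeta(Y+Y^*))$.

We next prove a Kato smoothness estimate, suppressing the factors $\otimes I_d$. By (4.4) and (4.6), $\|R^*\mathbf 1_{I_j}(H)\|^2\lesssim N^\tau\eta$. For a unit vector $\psi$ put $\psi_j=\mathbf 1_{I_j}(H)\psi$. For $z\in\partial\mathbf D_\eta$, the Cauchy–Schwarz inequality gives

$$\|R^*G(z)\psi\|^2\lesssim N^\tau\eta\Big(\sum_j\frac{\|\psi_j\|}{|E_j-z|}\Big)^2\lesssim N^\tau\log N\sum_j\frac{\|\psi_j\|^2}{|E_j-z|}.$$

Consequently $\oint\|R^*G(z)\psi\|^2|\mathrm dz|\lesssim N^\tau\log^2N$. For unit vectors $\phi,\psi$ we conclude that

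$$|\langle\phi,(A(\zeta)-f(H))\psi\rangle|\le\alpha\oint\|R^*G(\bar z)\phi\|\,\|R^*G(z)\psi\|\,|\mathrm dz|\lesssim N^{-2\tau}\log^2N.$$

Thus $\|A(\zeta)\|\le2$. The same construction for $f^\sharp(z)=f(\bar z)^*$ gives a holomorphic function $A'(\zeta)$ of norm at most $2$, which equals $A(\zeta)^*$ for real $\zeta$. By Lemma 3.4(i), $\widetilde\Phi(A(\zeta),A'(\zeta))$ is the required extension. $\square$

*Proof of Proposition 3.1.* Condition on a background satisfying Lemma 4.2. Apply Lemma 3.5 to $\Psi(Y)=F(H+Y+Y^*)$, with the norm $N^{3\tau}\|\cdot\|_*$ on $\mathcal X$.

The function $\Psi$ is real analytic near $0$, and condition (a) is Lemma 4.3. There are at most $N$ matrices $Q_j$, so Lemma 4.1 bounds the $L^K$ norm of $N^{3\tau}\|Y^{(x)}\|_*$ by

$$CN^{1/K}N^{4\tau}\sqrt\delta\log N\le e^{-3}.$$

This is condition (b).

The coefficients $a_0,a_1$ agree for $W$ and $W'$. By (3.5) at $x=1$, one replacement changes the expectation by $O(K^2/L^2)=O(K^3/(\delta N))$. Exceptional backgrounds contribute less than any power of $N$. Summing over the pieces gives the total error

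$$O\Big(\frac{K^3}{\delta^3N\eta}\Big)=O\Big(N^{33\tau}\frac{k^3}{N\eta}\Big).\qquad\square$$

## 5. Proof of the estimate for a small non-Gaussian component, Proposition 3.2

Put $X=\sqrt t\,\widehat W$. Given $X$, the density of $W'$ is proportional to $\exp\big(-\frac{\beta N}{4(1-t)}\operatorname{Tr}(W'-X)^2\big)$. Let $\Lambda=\operatorname{diag}(\lambda)$ contain the eigenvalues of $W'$. By Weyl's integration formula, conditionally on $(X,\lambda)$ the matrix $W'$ is distributed as $V\Lambda V^*$, where $V\in\mathbb G$ has law

$$\pi(\mathrm dV)\propto e^{\mathcal H(V)}\mathrm dV,\qquad\mathcal H(V)=bN\operatorname{Tr}(V\Lambda V^*X),\qquad b=\frac\beta{2(1-t)}\le2.$$

### 5.1. Sampling the eigenvectors

Let $R_s$ be Brownian motion on $\mathbb G$ with generator $\Delta/N$, started from the Haar measure and independent of everything else. Define $V_s=R_sZ_s$ by the ordinary differential equation

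$$\dot Z_s=b\,\big[R_s^{-1}XR_s,\ Z_s\Lambda Z_s^{-1}\big]Z_s,\qquad Z_0=I. \tag{5.1}$$

Since $\nabla\mathcal H(V)=bN[X,V\Lambda V^*]V$, the process $V_s$ is the diffusion with generator $N^{-1}(\Delta+\nabla\mathcal H\cdot\nabla)$. Its invariant measure is $\pi$. Set $s_*=24\log N$. For any Hermitian $X$ and $\lambda\in[-4,4]^N$ define

$$h(X,\lambda)=\mathbf E_RF(V_{s_*}\Lambda V_{s_*}^*).$$

Then $|h|\le1$, and $h\ge0$ if $F\ge0$.

The construction has two symmetries. Replacing $(X,R_s)$ by $(OXO^{-1},OR_s)$, with $O\in\mathbb G$, replaces $V_s$ by $OV_s$. Hence $V_{s_*}$ is Haar distributed when $X=\sqrt t\,W^G$, and

$$\mathbf Eh(\sqrt t\,W^G,\gamma)=M_F,\qquad\gamma=(\gamma_1,\dots,\gamma_N). \tag{5.2}$$

Replacing $(\Lambda,R_s)$ by $(O\Lambda O^{-1},R_sO^{-1})$ replaces $V_s$ by $V_sO^{-1}$. Taking for $O$ a signed permutation shows that $h$ is symmetric in $\lambda$.

**Lemma 5.1.** *If $t=t(\tau)$ is small enough, then the following holds for $\|X\|\le3\sqrt t$ and $\lambda\in[-4,4]^N$.*

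*(i) $\big|h(X,\lambda)-\int F(V\Lambda V^*)\,\pi(\mathrm dV)\big|\le N^{-2}$.*

*(ii) Let $X'$ and $\lambda'$ be complex, with $\|X'-X\|\le N^{-\tau}$ and $\|\lambda'-\lambda\|_\infty\le N^{-\tau}$. Then (5.1) with these parameters has a solution on $[0,s_*]$. The resulting $V'=R_{s_*}Z'_{s_*}$ is holomorphic in $(X',\lambda')$, and $\|V'\|,\|V'^{-1}\|\le2$.*

*Proof.* The second derivative of $\mathcal H$ along $e^{uA}V$ is $bN\operatorname{Tr}\big([A,[A,V\Lambda V^*]]X\big)$. Its modulus is at most $96N\sqrt t\,\|A\|_{\rm HS}^2$. For small $t$ we thus have $\operatorname{Ric}-\operatorname{Hess}\mathcal H\ge N/8$. By the Bakry–Émery theorem and (3.3), the difference in (i) is at most $2k\cdot2\pi\sqrt N\,e^{-s_*/8}\le N^{-2}$.

For (ii), note that $Z_s$ is unitary. As long as $\|Z_s'-Z_s\|\le1/4$, the right-hand sides of the two equations differ by at most

$$C\sqrt t\,\|Z_s'-Z_s\|+CN^{-\tau},$$

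with an absolute constant $C$. Gronwall's inequality gives $\|Z'_s-Z_s\|\le Cs_*N^{-\tau+24C\sqrt t}$. This is $o(1)$ if $24C\sqrt t\le\tau/2$, so the solution exists up to time $s_*$ and obeys the stated bounds. It is holomorphic in the parameters because the equation is. $\square$

For matrices $D=\sum_i\mathbf e_i\mathbf e_i^*\otimes D_i$ and $D'$ of the same form, put

$$\mathfrak h(X',\lambda',D,D')=\mathbf E_R\widetilde\Phi\big(V'DV'^{-1},\,V'D'V'^{-1}\big), \tag{5.3}$$

where $V'$ acts as $V'\otimes I_d$. By Lemmas 5.1(ii) and 3.4(i), this function is holomorphic, and it is bounded by $e^K$ when $\|D\|,\|D'\|\le50$. At real parameters, $h(X,\lambda)=\mathfrak h(X,\lambda,f(\Lambda),f^\sharp(\Lambda))$.

### 5.2. Freezing the eigenvalues

**Lemma 5.2.** *If $\|X\|\le3\sqrt t$ and $\|\lambda-\gamma\|_\infty\le N^{-1/2}$, then for every $i$,*

$$|\partial_{\lambda_i}h(X,\lambda)|\lesssim N^{5\tau}\frac{K^3}{N\eta}.$$

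*Proof.* Put $w=N^{-2\tau}$ and $J=\{j\ne i:|\lambda_j-\lambda_i|\le w\}$. Then $|J|\gtrsim Nw^{3/2}$, also at the edges. Let $u(y)$ be the value of $h$ when $\lambda_i$ is replaced by $y$. We first show that

$$|u(y)-u(y')|\le10K^2/|J|\qquad\text{for real }y,y'\in[\lambda_i-w,\lambda_i+w]. \tag{5.4}$$

For $\sigma\in\{0,1\}^J$, let $q_{y,y'}(\sigma)$ be the value of $h$ when $\lambda_i$ is replaced by $y$ and every $\lambda_j$ with $\sigma_j=1$ is replaced by $y'$. Extend $q_{y,y'}$ to complex $\sigma$ through (5.3), using

$$\lambda_j'=\lambda_j+\sigma_j(y'-\lambda_j),\qquad D_j=f(\lambda_j)+\sigma_j\big(f(y')-f(\lambda_j)\big),\qquad D_j'=f^\sharp(\lambda_j)+\sigma_j\big(f^\sharp(y')-f^\sharp(\lambda_j)\big).$$

The extension is holomorphic and bounded by $e^K$ for $\|\sigma\|_\infty\le e^3$. Its Taylor polynomial of degree less than $K$ therefore approximates it on $\{0,1\}^J$ within $2e^{-2K}$. Lemma 3.4(ii), applied to this polynomial, gives

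$$\Big|\sum_{j\in J}\big(q_{y,y'}(\mathbf e_j)-u(y)\big)\Big|\le5K^2.$$

The same bound holds with $y$ and $y'$ exchanged. By the symmetry of $h$, we have $q_{y,y'}(\mathbf e_j)=q_{y',y}(\mathbf e_j)$. Subtracting the two sums proves (5.4).

By (5.3), $u$ extends holomorphically to $|y-\lambda_i|<w\eta$, where it is bounded by $e^K$. Apply Lemma 3.4(iii), with $n=2K$, to $(u-u(\lambda_i))|J|/(10K^2)$. This yields

$$|u'(\lambda_i)|\lesssim\frac{K^3}{|J|w\eta}\lesssim N^{5\tau}\frac{K^3}{N\eta}.\qquad\square$$

By (2.1), with very high probability we have $\|X\|\le3\sqrt t$, $\|\lambda-\gamma\|_\infty\le N^{-1/2}$ and $\sum_i|\lambda_i-\gamma_i|\le N^\tau$. Use Lemma 5.1(i), and integrate Lemma 5.2 along the segment from $\lambda$ to $\gamma$. We obtain

$$\mathbf EF(W')=\mathbf Eh(\sqrt t\,\widehat W,\gamma)+O\Big(N^{9\tau}\frac{k^3}{N\eta}\Big). \tag{5.5}$$

Together with (5.2), this proves Proposition 3.2 when $\widehat W$ is Gaussian.

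### 5.3. Removing the non-Gaussian component

Now let $F\ge0$. We replace $\widehat W$ by a Gaussian matrix in $\mathbf Eh(\sqrt t\,\widehat W,\gamma)$, after truncating both by Lemma 3.3(ii). We use the pieces of Section 4 with $\eta=1$. Their number is $\nu\lesssim\delta^{-2}$, so $\nu\le L/2$ by (3.2).

With very high probability, the background $H$ at a given step has norm at most $3$. Condition on such an $H$ and put

$$\Psi(Y)=h\big(\sqrt t\,(H+Y+Y^*),\gamma\big)\ge0.$$

Use the norm $N^{3\tau}\|\cdot\|$ on $\mathcal X$. Smoothness near $0$ and condition (a) of Lemma 3.5 follow from (5.3). Condition (b) follows from Lemma 4.1 with $Q=I$ and $\eta=1$.

Let $Y$ be the piece of $\widehat W$, let $Y^G$ be the truncated Gaussian piece, and write $\kappa=K/L$. Evaluating (3.5) at $x=\pm\nu$ and using $\Psi\ge0$ gives

$$|a_1|\le a_0/\nu+C\nu\kappa^2.$$

The third moments of $Y^G$ vanish, so $\mathbf E\Psi(Y^G)=a_0+O(\kappa^2)$. Evaluating (3.5) at $x=1$ now gives

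$$\mathbf E\Psi(Y)\le\Big(1+\frac1\nu\Big)\mathbf E\Psi(Y^G)+C\nu\kappa^2.$$

Average over the background, iterate over the $\nu$ pieces, and use (5.2). The result is

$$\mathbf Eh(\sqrt t\,\widehat W,\gamma)\le e\,M_F+C\nu^2\kappa^2\le e\,M_F+CN^{53\tau}\frac{k^3}N.$$

With (5.5), this completes the proof of Proposition 3.2. $\square$

## 6. Proof of Corollaries 2.6 and 2.7

*Proof of Corollary 2.6.* We may assume $k^3\le N\eta$. Let $F$ be the matrix element of the chain. By Theorem 2.3, it suffices to show

$$|M_F-\langle\mathbf x,M\mathbf y\rangle|\lesssim\frac{k^4\log^2N}{N^{3/2}}+\frac{k^3}{N\eta}, \tag{6.1}$$

since the right-hand side is $O\big(\log^2N\sqrt{k^3/(N\eta)}\big)$. We interpolate between dimension $N$ and a much larger dimension, following the idea of [18, 25].

Let $n=Nr$, and identify $N\times N$ matrices $B$ with $B\otimes I_r$. Write $\operatorname{tr}$ for normalised traces and $\|C\|_2^2=\operatorname{tr}C^*C$. Let $\operatorname{tr}_N:\mathbb C^{n\times n}\to\mathbb C^{r\times r}$ be the normalised partial trace. For $Z\in U(n)$ put

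$$g(Z)=N\operatorname{tr}\big(\mathbf y\mathbf x^*B_0\,Zf_1(\Gamma)Z^*B_1\cdots Zf_k(\Gamma)Z^*B_k\big).$$

Let $Z_u=U_uV$, where $V$ is Haar distributed on $U(N)\otimes I_r$ and $U_u$ is an independent Brownian motion on $U(n)$ started at $I$. Its generator is $\mathcal L=\sum_\alpha\partial_\alpha^2$. Here $\partial_\alpha$ differentiates along $Z\mapsto e^{sX_\alpha}Z$, and the $X_\alpha$ are an orthonormal basis of $\mathfrak u(n)$ for the scalar product $n\operatorname{Tr}X^*X'$. Define $\mathcal L'$ and $X_\alpha'$ in the same way for $\mathfrak u(N)\otimes I_r$, with the scalar product $N\operatorname{Tr}X^*X'$ on $\mathfrak u(N)$. Then

$$\sum_\alpha X_\alpha CX_\alpha=-\operatorname{tr}(C)\,I,\qquad\sum_\alpha X'_\alpha CX'_\alpha=-I_N\otimes\operatorname{tr}_NC. \tag{6.2}$$

We have $\mathbf Eg(Z_0)=M_F$. The law of $Z_u$ is invariant under left multiplication by $U(N)\otimes I_r$, so $\mathbf E\mathcal L'g(Z_u)=0$. Hence

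$$\frac{\mathrm d}{\mathrm du}\mathbf Eg(Z_u)=\mathbf E(\mathcal L-\mathcal L')g(Z_u).$$

Terms in which both derivatives hit the same factor cancel. Each of the other $O(k^2)$ terms cuts the cyclic word into two arcs $C,C'$, of which only $C'$ contains $\mathbf y\mathbf x^*$. By (6.2), such a term equals

$$\pm N\big(\operatorname{tr}(cc')-\operatorname{tr}c\,\operatorname{tr}c'\big),\qquad c=\operatorname{tr}_NC,\quad c'=\operatorname{tr}_NC'. \tag{6.3}$$

Given $V$, the means of $c$ and $c'$ are multiples of the identity, by invariance under conjugation with $I_N\otimes U(r)$. Since $U(n)$ has non-negative Ricci curvature, its heat kernel satisfies $\operatorname{Var}\varphi\le2u\,\mathbf E\sum_\alpha|\partial_\alpha\varphi|^2$ [2]. For any matrices $D,D'$, the first identity in (6.2) gives

$$\sum_\alpha\|\operatorname{tr}_N(DX_\alpha D')\|_2^2=N^{-3}\operatorname{Tr}(pp')\le N^{-2}\min\big(\|D\|_2\|D'\|,\ \|D\|\|D'\|_2\big)^2.$$

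Here $p,p'\in\mathbb C^{N\times N}$ are the normalised partial traces of $DD^*$ and $D'^*D'$ over $\mathbb C^r$. As $\|\mathbf y\mathbf x^*\|_2^2=1/N$, we obtain

$$\mathbf E\|c-\operatorname{tr}c\|_2^2\lesssim uk^2N^{-2},\qquad\mathbf E\|c'-\operatorname{tr}c'\|_2^2\lesssim uk^2N^{-3}.$$

By (6.3) and the Cauchy–Schwarz inequality, $|\frac{\mathrm d}{\mathrm du}\mathbf Eg(Z_u)|\lesssim uk^4N^{-3/2}$.

The function $g$ is unchanged when $Z$ is multiplied by a phase, so we may regard it as a function on $SU(n)$. There $\mathcal L=\Delta/n$, the Ricci curvature is $n/2$, and $g$ is $2k\sqrt{N/n}$-Lipschitz. Therefore $\mathbf Eg(Z_u)$ is within $Ck\sqrt Ne^{-u/2}$ of the Haar average of $g$. Taking $u=6\log N$ gives, uniformly in $r$,

$$\Big|M_F-\int_{U(n)}g(Z)\,\mathrm dZ\Big|\lesssim\frac{k^4\log^2N}{N^{3/2}}. \tag{6.4}$$

It remains to replace $\Gamma\otimes I_r$ by the $n\times n$ quantile matrix. Regard the Haar average as a function of the $n$ blocks $D_i=\operatorname{diag}(f_1(\lambda_i),\dots,f_k(\lambda_i))$. It is a symmetric polynomial of degree $k$, bounded by one on contractions.

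The exchange argument for (5.4) now applies directly, with $J$ consisting of all $j\ne i$ and with arbitrary contractions in place of $f(y)$ and $f(y')$. It shows that changing one block changes the average by at most $4k^2/(n-1)$. By Lemma 3.4(i) and (iii), the derivative in each $\lambda_i\in[-2,2]$ is therefore $O(k^3/(n\eta))$.

The two ordered lists of eigenvalues differ by at most $4r$ in $\ell^1$, so the replacement costs $O(k^3/(N\eta))$. After it, Voiculescu's asymptotic freeness theorem [1, Section 5.4] shows that the Haar average tends to $\langle\mathbf x,M\mathbf y\rangle$ as $r\to\infty$. Together with (6.4), this proves (6.1). $\square$

*Proof of Corollary 2.7.* For (i), iterate Duhamel's formula around the unitary evolution generated by $D$. This gives a polynomial $F_{<k}(H)$ of degree less than $k$ with $|F-F_{<k}|\le(4T)^k/k!$ for $\|H\|\le4$. For $k=\lceil30T+\log^2N\rceil$ this error is at most $e^{-k}$. Apply Theorem 2.3 with $f(x)=x/4$ and $\Phi(A)=\frac12F_{<k}(2(A+A^*))$.

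For (ii), take $f(x)=\operatorname{diag}(e^{\mathrm itx})_t$. The acceptance probability has degree $2q$ in the oracle and its adjoint. It remains in $[0,1]$ when the oracle is replaced by any contraction. Hence it belongs to $\mathcal F(2q,1/T)$. $\square$

## Appendix A. Additional proofs

*Proof of Lemma 3.3.* Regard a normalised entry as a random vector in $\mathbb R$ or $\mathbb R^2$, with a fixed positive definite covariance. For a law $\mu$, let $\mathfrak m(\mu)$ be the vector of its moments of orders one to three. Let $\mathfrak C$ be the convex set of moment vectors of finitely supported laws.

Every vector $\mathfrak m$ with zero mean, this covariance, and arbitrary third moments is an interior point of $\mathfrak C$. Otherwise, separation would give a nonzero, everywhere non-negative polynomial of degree at most three whose formal expectation under $\mathfrak m$ is at most zero. Such a polynomial has degree at most two. Its formal expectation therefore equals its expectation under a Gaussian law, which is positive.

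By compactness, if the third moments range over a bounded set, then a fixed neighbourhood of these vectors is realised by laws supported in a fixed ball. This proves (i).

For (ii), let $\mu_0$ be the entry law $\mu$ conditioned on the ball of radius $N^\tau$. Choose $\vartheta>0$, decaying faster than any power of $N$, with $|\mathfrak m(\mu)-\mathfrak m(\mu_0)|\le\vartheta^2$. By the preceding paragraph, there is a law $\mu_1$ supported in a fixed ball with

$$\mathfrak m(\mu_1)=\mathfrak m(\mu)+\frac{1-\vartheta}\vartheta\big(\mathfrak m(\mu)-\mathfrak m(\mu_0)\big).$$

The law $(1-\vartheta)\mu_0+\vartheta\mu_1$ has the required support and moments. Its total variation distance from $\mu$ is smaller than any power of $N$. Couple the entries independently. $\square$

*Proof of Lemma 3.4.* For (i), put $a=(A+A'^*)/2$ and $a'=(A-A'^*)/(2\mathrm i)$. The polynomial

$$p(x,y)=\widetilde\Phi(xa+ya',\ xa^*+ya'^*)$$

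is bounded by one for real $|x|,|y|\le1/(2R)$, and $p(1,\mathrm i)=\widetilde\Phi(A,A')$. Apply the first bound in (3.4) in each variable.

For (ii), let the $\sigma_j$ be independent Bernoulli variables with mean $x$. Then $\mathbf Eq(\sigma)$ is a polynomial in $x$ of degree at most $n$, bounded by one on $[0,1]$. Its derivative at zero is the sum in question. Apply the second bound in (3.4).

For (iii), the Taylor polynomial of $u$ of degree less than $\lceil n\rceil$ differs from $u$ by at most $2$ on $|y|\le r/e$. It is therefore bounded by $3$ on $[-r/e,r/e]$. Apply the third bound in (3.4). $\square$

## Appendix B. Proof of the optimality of the cube

*Proof of Theorem 2.5.* Take $f(x)=x/5$. For a contraction $A$, put $p_b=|A_{b1}|^2$ for $b\in[N]$, and $p_0=1-\sum_{b\ge1}p_b\ge0$. Draw $b_1,\dots,b_s$ independently from this distribution, and let $S=\{b_1,\dots,b_s\}\setminus\{0\}$. Set

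$$y=\sum_{b\in S}p_b\in[0,1],\qquad y'=\frac1{\sqrt s}\sum_{b\in S}\Re A_{b1}\in[-1,1].$$

With $T_s$ the Chebyshev polynomials, define

$$\Phi_s(A)=\mathbf E_ST_s(1-2y),\qquad\Phi_s'(A)=(-1)^s\,\mathbf E_ST_{2s+1}(y').$$

The average $\mathbf E_S$ is a finite sum with weights $p_{b_1}\cdots p_{b_s}$. Hence these are polynomials of degree at most $4s+1$, bounded by one on contractions. Let $F_s,F_s'$ be the corresponding observables.

For $A=W/5$ we have $\max_{b\ge1}p_b\prec1/N$. The law of large numbers, with high moment bounds, gives

$$N\sum_{b\ge1}p_b^2=\frac{m_4}{625}+o(1),\qquad\sqrt N\sum_{b\ge1}p_b\Re A_{b1}=\frac{m_3}{125}+o(1)$$

with very high probability. Moreover, $\mathbf P_S(b\in S)=sp_b(1+O(sp_b))$. For $s\lesssim N^{1/3}$ it follows that

$$\mathbf E_Sy=\Big(\frac{m_4}{625}+o(1)\Big)\frac sN,\qquad\mathbf E_Sy'=\Big(\frac{m_3}{125}+o(1)\Big)\sqrt{\frac sN}. \tag{B.1}$$

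Recall that

$$T_s(1-2y)=\cos(2s\arcsin\sqrt y),\qquad(-1)^sT_{2s+1}(y')=\sin((2s+1)\arcsin y').$$

In case (i), both $s^2y$ and $(sy')^2$ are $\prec s^3/N\le N^{-3\epsilon}$, uniformly in the sample. The two expressions therefore equal $1-2s^2y+O(s^4y^2)$ and $(2s+1)y'+O(s^3|y'|^3)$, and (B.1) proves (i).

In case (ii), changing one $b_j$ changes $y$ by at most $\max_{b\ge1}p_b$. Hence $\operatorname{Var}_Sy\prec s/N^2$ by the Efron–Stein inequality. Thus $s^2y-\lambda m_4/625\to0$ in probability, which proves (ii). $\square$

Finally, we explain why $F_s$ is a chain. For $A=H/5$, the matrix

$$U=\begin{pmatrix}A&\sqrt{1-A^2}\\\sqrt{1-A^2}&-A\end{pmatrix}$$

is unitary, and it is a matrix valued function of $H$ of resolution one. Put $\psi=U\mathbf e_1$. The first $N$ coordinates of $\psi$ have squared moduli $p_b$, and the remaining ones have total weight $p_0$. The usual computation for a product of two reflections gives

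$$\big\langle\psi,\big[(2\psi\psi^*-I)(I-2\Pi_S)\big]^s\psi\big\rangle=T_s(1-2y).$$

Take $s$ further copies of $\psi$, and let their coordinates determine $S$. Then $F_s$ is a matrix element of a product of deterministic unitaries and $4s+2$ copies of $U$, each acting on one tensor factor. Each copy of $U$ is a product of two operators of the form $g(H)\otimes I$ with deterministic contractions, after a harmless enlargement of the auxiliary space: use the spectral splitting $U=(I\otimes\sigma_z)\,\big(e^{\mathrm i\varphi(H)}\otimes P_++e^{-\mathrm i\varphi(H)}\otimes P_-\big)$, where $\varphi(x)=\arccos(x/5)$ and $P_\pm$ are the spectral projections of the Pauli matrix $\sigma_y$. The controlled operator $e^{\pm\mathrm i\varphi(H)}\otimes P_\pm+I\otimes P_\mp$ is the function $e^{\pm\mathrm i\varphi}$ of resolution one, applied conditionally on a deterministic register. So the threshold $N^{1/3}$ is attained by chains (2.2) in which the $f_j$ are allowed to be matrix valued.
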